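\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Optimal touchdown localization]{On the optimal ratio for touchdown localization in the MEMS problem with variable dielectric permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the location of touchdown for the MEMS equation $u_t-u_{xx}=f(x)(1-u)^{-p}$. When $f\ge\mu$ on a bump, Esteve and Souplet excluded touchdown from neighboring regions where $f<\rho\mu$, with ratios $\rho$ up to about $0.3$ for $p=2$. They left open the value of the optimal ratio.

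Let $\Theta$ be the touchdown time of the bump alone on the line, and let $\rho_\infty=1/((p+1)\mu\Theta)$. In the limit of a distant boundary, we show that the optimal ratio always lies between $\rho_\infty/2$ and $\rho_\infty$. It equals $\rho_\infty$ if $\mu$ is large and the transition layer is thin, and it can be strictly smaller if the layer is thick. We also obtain explicit ratios: up to $0.499$ for the examples of Esteve and Souplet, and up to $0.999$ next to a bump with a monotone transition.

The main tool is a type~I estimate whose constant depends on $f$ only through the touchdown time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical problem and physical background}

Let $\Omega=(-R,R)$, $p>0$, and let $f\ge0$ be H\"older continuous in $\overline\Omega$. We consider
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-u_{xx}=f(x)(1-u)^{-p}, & x\in\Omega,\ t>0,\\
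u=0, & x\in\partial\Omega,\ t>0,\\
u(0,x)=0, & x\in\Omega.
\end{array}\right.
\end{equation}
For $p=2$, the function $u$ describes the deflection of an elastic plate which a voltage pulls towards a rigid plate at level~$1$, and $f$ is the permittivity profile; see \cite{EGG}. Let $T$ be the maximal existence time. If $T<\infty$, the plates come into contact. The \emph{touchdown set} $\TT\subset\overline\Omega$ is then the nonempty set of limits of sequences $x_n$ such that $u(t_n,x_n)\to1$ for some $t_n\uparrow T$.

\subsection{Motivation}

Guo and Souplet \cite{GS} proved that interior zeros of $f$ do not belong to $\TT$. Esteve and Souplet extended this to points where $f$ is small \cite{ES2}, and quantified the smallness in \cite{ES1}. Given $\mu>0$ and $0<d<d_0$, their one-bump and two-bump configurations are the following.
\begin{itemize}
\item[(B1)] $R-|x_0|-1\ge d_0$, $f\ge\mu$ in $(x_0-1,x_0+1)$, and $D=[x_0+1+d,R]$.
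\item[(B2)] $R-|x_i|-1\ge d_0$ and $f\ge\mu$ in $(x_i-1,x_i+1)$ for $i=0,1$, with $x_0-x_1>2(1+d)$, and $D=[x_1+1+d,x_0-1-d]$.
\end{itemize}
The problem is to find ratios $\rho$ for which
\begin{equation}\label{L}
f<\rho\mu\ \text{ in } D\quad\Longrightarrow\quad \TT\cap D=\emptyset.
\end{equation}
In \cite[Theorems 1.1, 1.2 and 2.1--2.3]{ES1}, such ratios are obtained from optimization problems in three or four parameters. The largest value found there for $p=2$ is $0.2921$, and the optimal ratio is raised as an open problem \cite[Discussion 1.3(b)]{ES1}.

In a related direction, Ghoussoub and Guo \cite{GG} multiply a fixed profile by a large voltage and show, assuming $\TT\subset\Omega$, that touchdown occurs where $f$ is close to its maximum. Their constants depend on the H\"older norm of $f$, so this gives no ratio that is uniform over (B1) or (B2).

\subsection{Main results}

For $L\in(0,\infty]$, let $\Theta_L$ be the touchdown time for the profile $\mu\chi_{(-1,1)}$ on the interval $(-1-L,1+L)$, and set
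$$\rho_L=\frac1{(p+1)\mu\,\Theta_L}.$$
The ODE $y'=\rho_L\mu(1-y)^{-p}$, $y(0)=0$, thus touches down at the same time as the bump alone. In (B1) and (B2) we assume $\Theta_{d_0}<\infty$; by comparison, $T\le\Theta_{d_0}$. This assumption holds when $\mu>\frac{\pi^2}4p^p(p+1)^{-p-1}$ (see \cite[Lemma 2.2]{ES2}), hence in all the results of \cite{ES1}.

The effect of the boundary is measured by a continuous increasing function $\kappa:(0,\infty)\to(0,1)$, defined in \eqref{kappa} below, which satisfies
$$\kappa(s)\ge(1-2e^{-s/9})_+^{p+2}.$$
We write $\delta(x)=\dist(x,\partial\Omega)$. The first theorem requires neither an upper bound nor any shape condition on $f$.

\begin{theorem}\label{T1}
(i) If $T<\infty$, then every $x\in\TT\cap\Omega$ satisfies
$$f(x)\ge\frac{\kappa(\delta^2(x)/T)}{2(p+1)T}.$$
(ii) In both (B1) and (B2), property \eqref{L} holds with
$\rho=\frac12\,\kappa\bigl((d_0-d)^2/\Theta_{d_0}\bigr)\,\rho_{d_0}$.
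\end{theorem}

For high bumps and thin layers, the factor $\frac12\kappa$ can be removed. We say that the \emph{transitions are monotone} if $f$ is monotone on each interval of length $d$ separating $D$ from a bump.

\begin{theorem}\label{T2}
There exist $\mu_*=\mu_*(p)$ and, for $M\ge\mu\ge\mu_*$, a number $d_*=d_*(p,\mu,M)>0$ with the following property. Let $\mu\ge\mu_*$ and $d_0\ge3$. Consider (B1), or (B2) with $x_0-x_1\ge5$, and assume that either
\begin{itemize}
\item[(a)] $f\le M$ and $d\le d_*$, or
\item[(b)] the transitions are monotone and $d\le1/10$.
\end{itemize}
Then \eqref{L} holds with $\rho=\rho_{d_0}$.
\end{theorem}

The next result gives a slightly smaller ratio, but it is explicit and applies to moderate $\mu$.

\begin{theorem}\label{T3}
Consider (B1) with a monotone transition. Then \eqref{L} holds with
$$\rho=1-\Bigl(1+\frac2{\mu d_0^2}\Bigr)e^{-1/(4\Theta_{d_0})},$$
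provided this number exceeds $1/2$.
\end{theorem}

We turn to optimality. For $M\ge\mu$, let $\rho^*=\rho^*(p,\mu,M,d_0,d)$ be the supremum of the ratios for which \eqref{L} holds in all configurations (B1) with $f\le M$.

\begin{theorem}\label{T4}
(i) We have $\rho^*\le\rho_\infty$, even if only monotone transitions are allowed.

(ii) There exist $\rho'<\rho_\infty$ and $d_1>0$, depending only on $p$ and $\mu$, such that $\rho^*\le\rho'$ whenever $M\ge2\mu$ and $d\ge d_1$.

(iii) The factor $\frac12$ in Theorem~\ref{T1}(i) cannot be replaced by a larger number independent of $p$.
\end{theorem}

We shall see in Lemma~\ref{LTheta} that $\rho_{d_0}\to\rho_\infty$ as $d_0\to\infty$. Therefore
$$\tfrac12\rho_\infty\le\lim_{d_0\to\infty}\rho^*\le\rho_\infty\qquad\text{for all } p,\mu,M,d,$$
and
$$\lim_{d_0\to\infty}\rho^*=\rho_\infty\qquad\text{if }\mu\ge\mu_*\text{ and }d\le d_*.$$
The same lemma shows that $1-\rho_\infty=e^{-(1+o(1))(p+1)\mu/4}$ as $\mu\to\infty$.

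Table~\ref{tab} compares our explicit ratios with the best ones in \cite[Tables 1.1 and 2.1]{ES1}. Ours do not depend on $\|f\|_\infty$. The number $\bar t$ is an upper bound for $\Theta_{d_0}$; see Section~\ref{Snum}.

\begin{table}[h]
\begin{tabular}{|ccc|c|c|c|c|}
\hline
$\mu$ & $d$ & $d_0$ & $\bar t$ & \cite{ES1} & Theorem~\ref{T1} & Theorem~\ref{T3}\\
\hline
0.5 & 0.01 & 7 & 0.92 & 0.0228 & 0.35 & --\\
1 & 0.1 & 5 & 0.375 & 0.2249 & 0.44 & --\\
2 & 0.1 & 4 & 0.172 & 0.2111 & 0.48 & 0.75\\
3 & 0.01 & 5 & 0.1125 & 0.2698 & 0.49 & 0.88\\
6 & 0.01 & 10 & 0.0556 & 0.2856 & 0.499 & 0.988\\
10 & 0.005 & 10 & 0.0334 & 0.2921 & 0.499 & 0.999\\
\hline
\end{tabular}
\smallskip
\caption{Admissible ratios for $p=2$.}\label{tab}
\end{table}

\begin{disc}
(a) The natural conjecture that $\rho^*\to\rho_\infty$ as $d_0\to\infty$ for all parameters is false, by Theorem~\ref{T4}(ii). We do not know whether it holds for every $\mu>0$ when $d$ is small, and we do not determine $\rho^*$ for thick layers. The constants $\mu_*,d_*$ given by our proof are not of practical size.

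(b) The scheme of combining a type~I estimate with a no-touchdown criterion comes from \cite{GS,ES2,ES1}, and Lemma~\ref{Lcrit} is a variant of \cite[Lemma 4.1]{ES1}. Lower bounds for $u_t$ by auxiliary functions, as well as reflection arguments, are classical in blow-up theory \cite{FM}. Our type~I estimate is a nonlinear form of the Li--Yau property \cite{LY} that $\sqrt t$ times the heat kernel increases with $t$. The summation over scales in Lemma~\ref{Ljump} is in the spirit of \cite{GK}, and the sign argument in Lemma~\ref{Lflux} is an instance of total positivity \cite{Ka}.
\end{disc}

Section~2 contains the type~I estimate. In Section~3 we give two no-touchdown criteria and prove Theorem~\ref{T1}. Theorems~\ref{T2}, \ref{T3} and \ref{T4} are proved in Sections~4, 5 and 6. Section~7 explains the numerical values.

\section{Type~I estimate}

\subsection{Notation and basic inequalities}

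Throughout,
$$c=\frac1{p+1},\qquad a=\frac p{p+1},\qquad U=1-u,\qquad Y=U^{p+1},\qquad \HH=\partial_t-\partial_x^2,$$
and $w_\pm=\max(\pm w,0)$. Let $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $\Phi_t=\int_0^tG_s\,ds$. The Dirichlet heat semigroup and kernel of an interval $\omega=(\alpha,\beta)$ are denoted by $e^{t\Delta_\omega}$ and $K^\omega_t$. We use the standard bounds
\begin{gather}
1-e^{-(x-\alpha)(y-\alpha)/t}-e^{-(\beta-x)(\beta-y)/t}\le\frac{K_t^\omega(x,y)}{G_t(x-y)}\le1,\label{ker}\\
1-(e^{t\Delta_\omega}1)(x)\le2e^{-\dist^2(x,\partial\omega)/4t}.\label{exit}
\end{gather}
A direct computation gives
\begin{equation}\label{eqY}
\HH Y=-a\,\frac{Y_x^2}Y-(p+1)f.
\end{equation}
Consequently, as in \cite[Lemma 5.3]{ES1},
\begin{equation}\label{lin}
(p+1)\int_0^te^{s\Delta_\Omega}f\,ds\le1-Y(t)<1,\qquad 0<t<T.
\end{equation}
Finally, for $s>0$ and $\omega=(-\sqrt s/3,\sqrt s/3)$, we define
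\begin{equation}\label{kappa}
S(s)=\sqrt{4\pi}\,K_1^{\omega}(0,0),\qquad \kappa(s)=S(s)\bigl[(e^{\Delta_{2\omega}}1)(0)\bigr]^{p+1}.
\end{equation}
Both functions are increasing. The lower bound for $\kappa$ stated in the introduction follows from \eqref{ker} and \eqref{exit}.

\subsection{The estimate}

\begin{proposition}\label{PI}
Let $f\ge0$ be bounded and measurable, and let $T<\infty$. Then
$$Y(t,x)\ge\frac12\,\kappa\Bigl(\frac{\delta^2(x)}T\Bigr)\Bigl(1-\frac tT\Bigr)\qquad\text{in }[0,T)\times\Omega.$$
\end{proposition}

\begin{proof}
Fix $\bar x\in\Omega$. Set $\delta=\delta(\bar x)$, $S=S(\delta^2/T)$, $\omega=(\bar x-2\delta/3,\bar x+2\delta/3)$ and $K=K^\Omega$.

\emph{Step 1: Kernel inequality.} We claim that
\begin{equation}\label{LYk}
2tK_t(x,y)\ge S\int_0^tK_s(x,y)\,ds,\qquad x\in\Omega,\ y\in\omega,\ 0<t\le T.
\end{equation}
Since $\delta(y)\ge\delta/3$, scaling and domain monotonicity give $K_t(y,y)\ge S/\sqrt{4\pi t}$. Also $\int_0^tK_s(y,y)\,ds\le\sqrt{t/\pi}$, so \eqref{LYk} holds at $x=y$. For $x\ne y$, the difference $q(t,x)$ of the two sides satisfies $\HH q=2K\ge0$, and it vanishes at $t=0$ and on $\partial\Omega$. The claim follows from the maximum principle on each side of $y$.

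\emph{Step 2: Lower bound for $u_t$.} Let
$$F=fU^{-p},\qquad V=pfU^{-p-1},\qquad (\KK h)(t)=\int_0^te^{(t-s)\Delta_\Omega}h(s)\,ds.$$
The function $u_t$ solves $\HH u_t=Vu_t=F_t$, with initial value $f$ and zero boundary values. Hence $u_t\ge0$, $F_t\ge0$ and $tu_t=\KK u_t+\KK(Vtu_t)$. By Duhamel's formula and Fubini's theorem,
\begin{align*}
(\KK u_t)(t)&=te^{t\Delta_\Omega}f+\int_0^t(t-\sigma)e^{(t-\sigma)\Delta_\Omega}F_t(\sigma)\,d\sigma,\\
\KK(\chi_\omega F)(t)&=\int_0^te^{s\Delta_\Omega}(\chi_\omega f)\,ds+\int_0^t\!\int_0^{t-\sigma}e^{s\Delta_\Omega}\bigl(\chi_\omega F_t(\sigma)\bigr)\,ds\,d\sigma.
\end{align*}
Thus \eqref{LYk} gives $2\KK u_t\ge S\,\KK(\chi_\omega F)$. Let $\eta\ge0$ solve $\eta=\KK(V\eta+\chi_\omega F)$. Then $J=2tu_t-S\eta$ satisfies $J\ge\KK(VJ)$. Since $V$ is nonnegative and bounded on $[0,T']$ for each $T'<T$, Gronwall's lemma applied to $\|J_-(t)\|_\infty$ yields
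$$2tu_t\ge S\eta.$$

\emph{Step 3: Lower bound for $\eta$.} In $\omega$, set $\psi=e^{t\Delta_\omega}1$ and $H=\psi^{p+1}U^{-p}-U$. Since $H$ is a convex function of $(U,\psi)$, and $\HH U=-F$, $\HH\psi=0$, we have
$$\HH H-VH\le(p\psi^{p+1}U^{-p-1}+1)F-p(\psi^{p+1}U^{-p-1}-1)F=(p+1)F.$$
As $H\le0$ on the parabolic boundary, it follows that $H\le(p+1)\eta$ in $\omega$. Together with Step~2, this gives
$$-2tY_t\ge S(\psi^{p+1}-Y).$$
At $x=\bar x$ we have $\psi^{p+1}\ge\theta:=\psi^{p+1}(T,\bar x)$, so $t^{-S/2}(\theta-Y(t,\bar x))$ is nondecreasing. Its limit at $t=T$ is at most $T^{-S/2}\theta$. Therefore
$$Y(t,\bar x)\ge\theta\bigl(1-(t/T)^{S/2}\bigr)\ge\tfrac12S\theta\,(1-t/T),$$
and $S\theta=\kappa(\delta^2/T)$ by scaling.
\end{proof}

\subsection{The touchdown time of the bump}

\begin{lemma}\label{LTheta}
We have $\rho_\infty<1$ and $\rho_L\uparrow\rho_\infty$ as $L\to\infty$. Moreover, uniformly in $L\in(0,\infty]$,
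$$1-\rho_L=e^{-(1+o(1))(p+1)\mu/4}\qquad\text{as }\mu\to\infty.$$
\end{lemma}

\begin{proof}
As $L\to\infty$, the solutions increase to the solution on $\R$ for $t<\Theta_\infty$. The times $\Theta_L$ decrease to some $\Theta'\ge\Theta_\infty$, which is finite by \eqref{lin}. By Proposition~\ref{PI}, the solution on $\R$ satisfies $Y\ge\frac13(1-t/\Theta')$ for $|x|\le1$, where $u$ attains its maximum. Hence $\Theta'=\Theta_\infty$.

Put $\nu=(p+1)\mu$. By \eqref{lin} and \eqref{exit}, we have $\nu t(1-2e^{-1/4t})\le1$ for $t<\Theta_L$. For large $\mu$ this gives first $\Theta_L\le2/\nu$, and then
$$1-\rho_L\le2e^{-\rho_L\nu/4},\qquad \rho_L\ge1/2.$$
Thus $\rho_L\to1$, and the upper bound for $1-\rho_L$ follows.

For the lower bound it suffices to take $L=\infty$. Let $y(t)=(1-\nu t)^c$. Then $U\ge y$ and $\HH(U-y)\ge\mu\chi_{\{|x|>1\}}$. At time $t_1=\theta/\nu$, with $\theta\in(0,1)$, we obtain
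$$\inf_\R U(t_1)\ge y(t_1)+\mu\int_0^{t_1}\erfc\frac1{2\sqrt s}\,ds.$$
Comparison with the ODE gives $\nu\Theta_\infty\ge\theta+\inf_\R Y(t_1)$. By convexity of $s\mapsto s^{p+1}$,
$$\frac1{\rho_\infty}-1\ge(1-\theta)^a\,\nu\int_0^{\theta/\nu}\erfc\frac1{2\sqrt s}\,ds>0.$$
The middle term is $e^{-(1+o(1))\nu/4\theta}$, and $\theta$ can be taken arbitrarily close to~$1$.
\end{proof}

\section{No-touchdown criteria and proof of Theorem~\ref{T1}}

\subsection{A criterion on intervals}

\begin{lemma}\label{Lcrit}
Let $\omega\subsetneq\Omega$ be an open interval, $\Gamma=\partial\omega\cap\Omega$ and $N\ge0$. Assume that $f\le N$ in $\omega$, that $(p+1)NT<1$, and that $Y\ge(p+1)N(T-t)$ on $(0,T)\times\Gamma$. Then $\TT\cap(\overline\omega\setminus\Gamma)=\emptyset$.
\end{lemma}

\begin{proof}
Choose $\psi=e^{-k^2t}\sin(k(x-\alpha))$, vanishing on $\Gamma$ and positive on $\overline\omega\setminus\Gamma$. Then $\phi=\psi^{p+1}$ solves $\HH\phi=-a\phi_x^2/\phi$. Hence
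$$\underline Y=(p+1)N(T-t)+\bigl(1-(p+1)NT\bigr)\phi$$
satisfies $\HH\underline Y\le-a\underline Y_x^2/\underline Y-(p+1)N$, that is, $\HH(\underline Y^c)\le-N(\underline Y^c)^{-p}$. Also $\underline Y\le Y$ on the parabolic boundary. By comparison, $U\ge\underline Y^c$ in $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If the inequality in (i) fails at $x$, then Proposition~\ref{PI} and the continuity of $f$ and $\kappa$ allow us to apply Lemma~\ref{Lcrit} in a small interval around $x$. So $x\notin\TT$.

For (ii), take $N=\rho\mu$. By continuity, $f\le N$ in the set $D'$ obtained from $D$ by decreasing $d$ slightly. The endpoints of $D'$ lying in $\Omega$ satisfy $\delta\ge d_0-d$. Since $T\le\Theta_{d_0}$, Proposition~\ref{PI} gives $Y\ge(p+1)N(T-t)$ at these points. Moreover $(p+1)NT\le1/2$, so Lemma~\ref{Lcrit} applies to the interior of $D'$.
\end{proof}

\subsection{No touchdown at a steep step}

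The next lemma controls the transition layer in Theorem~\ref{T2}(a). It makes no smallness assumption on $f(\bar x)$.

\begin{lemma}\label{Ljump}
Let $0\le N<\mu\le M$ and $\overline T>0$. There exists $\gamma=\gamma(p,\mu,N,M,\overline T)\in(0,1/2)$ such that, if $f\le M$, $T\le\overline T$, $\delta(\bar x)\ge2$ and
$$f\ge\mu\ \text{ in }(\bar x-1,\bar x-\gamma),\qquad f\le N\ \text{ in }(\bar x+\gamma,\bar x+1),$$
then $\bar x\notin\TT$.
\end{lemma}

\begin{proof}
Translate so that $\bar x=0$, and suppose that $0\in\TT$. Constants $C$ depend only on $p,\mu,N,M,\overline T$. We have $T\ge c/M$ by comparison with the ODE, and $Y\ge(T-t)/C$ in $(-1,1)$ by Proposition~\ref{PI}. Fix a small $r_0$, depending on the same parameters. For $r\le r_0$, let $Q_r=(T-2r^2,T-r^2)\times(-r,r)$. By \eqref{ker},
\begin{equation}\label{kerlow}
K^{(-1,1)}_s(x,y)\ge\frac1{Cr}\qquad\text{for } r^2/2\le s\le2r^2,\quad |x|,|y|\le r.
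\end{equation}

\emph{Step 1: Upper bound for $U$.} Let $t_0\in[T-2r^2,T-r^2]$. Since $\HH U\ge-C(T-t)^{-a}$, the function $U+C[(T-t_0)^c-(T-t)^c]$ is nonnegative and supercaloric in $(t_0,T)\times(-1,1)$. Evaluating it along a sequence $(t_n,x_n)\to(T,0)$ on which $U\to0$, and using \eqref{kerlow}, we get
\begin{equation}\label{Uint}
\int_{-r}^rU(t_0,x)\,dx\le Cr^{1+2c}.
\end{equation}

\emph{Step 2: Summability over scales.} Set $z=-Y_t>0$ and $b=Y_x/Y$. Differentiating \eqref{eqY} in time gives $\HH z=-2abz_x+ab^2z$. With $\beta=c/2$ and $\xi=z^\beta$, we have $1-\beta>a$, and hence
$$\HH\xi=\beta\xi\Bigl[ab^2-2ab\frac{z_x}z+(1-\beta)\frac{z_x^2}{z^2}\Bigr]\ge\frac{\xi b^2}C.$$
Thus $\xi$ is supercaloric. Its initial value is $((p+1)f)^\beta$, so $\xi\ge1/C$ in $Q_r$ for all $r\le r_0$.

By \eqref{Uint}, the averages of $U$ and $u_t$ over $Q_r$ are at most $Cr^{2c}$ and $Cr^{2c-2}$. Hence $Q_r$ contains a point where $z=(p+1)U^pu_t\le C$. Let $r_j=2^{-j}r_0$ and apply Duhamel's formula for $\xi$ at such a point of $Q_{r_n}$. The cylinders $Q_{r_j}$ are disjoint, so \eqref{kerlow} gives
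\begin{equation}\label{sum}
\sum_{j<n}e_j\le C\quad\text{for all } n,\qquad\text{where } e_j=\frac1{r_j}\iint_{Q_{r_j}}b^2.
\end{equation}

\emph{Step 3: Lower bound at each scale.} Let $r=r_j\ge2\gamma$. Replace $Y$ by $r^{-2}Y(T+r^2t,rx)$ and $f$ by $f(rx)$. In $Q=(-2,-1)\times(-1,1)$ we then have
$$Y\ge\frac1C,\qquad \int_{-1}^1Y^c\,dx\le C,\qquad \iint_Qb^2=e_j,\qquad \HH\log Y=cb^2-(p+1)\frac fY.$$
Fix a nonzero $\varphi\in C_c^\infty(Q)$, even in $x$, nonincreasing in $|x|$ and independent of $x$ for $|x|\le1/2$. We test the last equation with $\varphi_x$. Since $\iint\varphi_x\HH\log Y=\iint(\varphi_t+\varphi_{xx})b$, we obtain
$$\iint_Q\varphi_x\frac fY\le C(e_j+\sqrt{e_j}).$$
On the other hand, $|(1/Y)_x|\le C|b|$, and Jensen's inequality gives $\iint_{x>0}|\varphi_x|/Y\ge1/C$. Therefore
$$\iint_Q\varphi_x\frac fY\ge\iint_{x>0}|\varphi_x|\Bigl(\frac\mu{Y(t,-x)}-\frac N{Y(t,x)}\Bigr)\ge\frac{\mu-N}C-C\sqrt{e_j}.$$
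It follows that $e_j\ge1/C$ whenever $r_j\ge2\gamma$. This contradicts \eqref{sum} if $\gamma$ is small enough.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

\subsection{Scaling and main proposition}

Let $\mu$ be large and $d_*\le1/10$. By Lemma~\ref{LTheta}, we can choose $N\in[\mu/2,\rho_{d_0}\mu)$ with $f<N$ in $D$. Then $(p+1)NT<1$.

We study the left end of $D$; in (B2) the right end is treated symmetrically. In case (a), let $\lambda$ be the left endpoint of $D$. In case (b), let $\lambda$ be a point of the adjacent transition layer where $f=N$. Set $\Lambda^2=(p+1)N$ and $h=f/N-1\ge-1$. We take $\Lambda^2t$ and $\Lambda(x-\lambda)$ as new variables, keeping the same notation. Then
$$\HH U=-c(1+h)U^{-p},\qquad \theta:=1-T>0,\qquad \Omega\supset(-5\Lambda,2.9\Lambda),$$
and
$$h\ge\eps\ \text{ in }(-2\Lambda,-\Lambda/10),\qquad h\ge0\ \text{ in }(-2\Lambda,-g),\qquad h\le0\ \text{ in }(0,2.8\Lambda).$$
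Here $g=\Lambda d$ in case (a), $g=0$ in case (b), and $\eps=e^{-\Lambda^2/3}$. To justify this value of $\eps$, note that $\mu/N-1\ge e^{-0.3(p+1)\mu}$ by Lemma~\ref{LTheta}. This is at least $\eps$ if $N\ge0.9\mu$, and otherwise $\mu/N-1\ge1/9$.

For large $\Lambda$, Proposition~\ref{PI} gives
\begin{equation}\label{typeI}
Y\ge\frac{T-t}{3T}\ge\frac{T-t}3\qquad\text{in }\Sigma:=[-2\Lambda,2.8\Lambda].
\end{equation}

\begin{proposition}\label{Pmain}
If $\mu$ is large and $d_*$ is small, there exists $\ell\in\{0,3\Lambda/4\}$ such that $Y(t,\ell)\ge T-t$ on $(0,T)$ and $\TT\cap(0,\ell]=\emptyset$. In case (a), also $0\notin\TT$.
\end{proposition}

Theorem~\ref{T2} follows from this by applying Lemma~\ref{Lcrit} to the part of $D$ beyond $\ell$, or to the part between the two such points in (B2).

We first dispose of two easy points. In case (a), let $\gamma$ be given by Lemma~\ref{Ljump} for the levels $\mu$, $\rho_\infty\mu$ and the unscaled time $\overline T=\Theta_3$. If $d_*\le\gamma/2$, that lemma yields
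\begin{equation}\label{edge}
\TT\cap[0,x_*]=\emptyset,\qquad x_*=\Lambda\gamma/2.
\end{equation}
Next, if $T\le1/3$, the proposition holds with $\ell=0$ by \eqref{typeI}.

From now on $1/3<T<1$, and we set
$$\ell=3\Lambda/4,\qquad J=[0.7\Lambda,0.8\Lambda],\qquad \tau=10^{-5},\qquad t_1=T-\tau\ge1/4,\qquad k=3/\tau.$$
Constants $C$ depend at most on $p$, and $\Lambda$ is large compared with them. We shall prove two inequalities in $J$ up to time $t_1$, with exponentially small margins, and then extend them to time $T$.

\subsection{Extension up to the touchdown time}

\begin{lemma}\label{Lfinal}
There is an absolute constant $C_*$ with the following property. Let $\sigma,r>0$ and $T'\le T$. Let $w\ge-1$ satisfy $\HH w\ge-3w_-/(T-t)$ for $T-\sigma<t<T'$, $|x-\bar x|<2r$. If
$$w(T-\sigma,\cdot)\ge m,\qquad\text{where}\quad C_*e^{-r^2/36\sigma}\le m\le1,$$
then $w\ge m/2$ for $T-\sigma\le t<T'$, $|x-\bar x|\le r$.
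\end{lemma}

\begin{proof}
Let $s_j=T-4^{-j}\sigma$, $k_j=3/(T-s_{j+1})$ and $\omega_j=\{|x-\bar x|<(1+(2/3)^j)r\}$. Suppose that $w(s_j)\ge m_j\in[0,1]$ in $\omega_j$. Then
$$m_j-2e^{k_j(t-s_j)}\bigl(1-e^{(t-s_j)\Delta_{\omega_j}}1\bigr)$$
is a subsolution in $(s_j,s_{j+1})\times\omega_j$, lying below $w$ on the parabolic boundary. Since $k_j(s_{j+1}-s_j)=9$, we deduce from \eqref{exit} that
$$w\ge m_{j+1}:=m_j-4e^9\exp\Bigl(-\Bigl(\frac{16}9\Bigr)^j\frac{r^2}{36\sigma}\Bigr)\qquad\text{in }[s_j,s_{j+1}]\times\omega_{j+1},\ t<T'.$$
Starting from $m_0=m$, the total loss is at most $m/2$ if $C_*$ is large.
\end{proof}

For $\sigma=\tau$, $\bar x=\ell$ and $r=\Lambda/40$, the spatial interval is the interior of $J$, and the value $m=ce^{-\Lambda^2}$ is allowed.

\subsection{Comparison with the ODE}

The next lemma is the core of the proof. The excess $h_+$ lies to the left of the origin. It is bounded in terms of $\theta$ and of the deficit $h_-$, because the solution exists up to time $T$. The deficit lies closer to $J$, and this gain outweighs the nonlinear errors.

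\begin{lemma}\label{Lfar}
Let $E=e^{-0.4\Lambda^2}$ and assume $g\le E$. Then $Y(t,\ell)\ge T-t$ on $(0,T)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Kernel bounds.} For $x,y\ge0$, the definition of $\Phi_t$ gives
\begin{equation}\label{Phi}
\Phi_t(x+y)\le e^{-xy/2t-y^2/4t}\Phi_t(x),\qquad e^{-Cx/\sqrt t}\le\frac{\Phi_t(x)}{\sqrt{t/\pi}\,e^{-x^2/4t}}\le1.
\end{equation}
For the lower bound, note that the ratio is a smooth positive function of $x/\sqrt t\ge0$, equal to $1$ at $0$ and decaying only algebraically. Let $P(y)=\Phi_T(y)/\Phi_T(0)$, so that $e^{-C|y|-y^2/4T}\le P(y)\le1$. For $x\in J$ and $t\le T$, we deduce
\begin{equation}\label{ratio}
\frac{\Phi_t(x-y)}{\Phi_t(x)}\ \left\{\begin{array}{ll}
\le e^{-\Lambda|y|/4}P(y), & y\le0,\\
\ge1+\Lambda y/4, & 0\le y\le1,\\
\ge e^{\Lambda/4}, & 1\le y\le1.3\Lambda.
\end{array}\right.
\end{equation}
In the last case we used $|x-y|\le x-1$.

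\emph{Step 2: Bound on the excess.} Define
$$A_0=\int_{-1}^0h_+P,\qquad A_1=\int_{-2\Lambda}^{-1}h_+P,\qquad B_0=\int_0^1h_-,\qquad B_1=\int_1^{1.3\Lambda}h_-P,$$
and $A=A_0+A_1$, $B=B_0+B_1\le C$. We apply \eqref{lin} at $x=0$, with $t\to T$. By \eqref{ker},
$$(1-E)\int_{-2\Lambda}^{1.3\Lambda}(1+h)\Phi_T\le1.$$
Since $\int_{-2\Lambda}^{1.3\Lambda}\Phi_T\ge T-E$ and $g\le E$, this gives
\begin{equation}\label{AB}
A\le B+C(\theta+E).
\end{equation}
Also, since $T>1/3$,
\begin{equation}\label{A1}
A_1\ge\eps\int_{\Lambda/10}^{\Lambda/10+1}P\ge e^{-0.35\Lambda^2}.
\end{equation}

\emph{Step 3: Linearization.} Let $v=1-t-Y\in[-1,1]$ and $Z=(e^{kv}-1)/k\ge v$. By \eqref{eqY}, $\HH v=h+av_x^2/Y$. By \eqref{typeI}, $a/Y\le k$ in $[0,t_1]\times\Sigma$. In this set we therefore have
\begin{equation}\label{HC}
\HH v\ge h,\qquad \HH Z\le he^{kv},\qquad v(0)=Z(0)=0,\qquad 1/C\le e^{kv}\le C.
\end{equation}
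Use the maximum principle on $(-2\Lambda,1.3\Lambda)$, estimating the influence of the endpoints by \eqref{exit}. For $|y|\le1$ and $s\le t_1$, this gives
$$|v(s,y)|\le C\int_{-2\Lambda}^{1.3\Lambda}|h(y')|\,\Phi_s(y-y')\,dy'+CE.$$
Since $s\le T-\tau$, we have $\Phi_s(y-y')\le CP(y')$ by \eqref{Phi}. Using \eqref{AB}, we conclude that
\begin{equation}\label{eta}
|e^{kv}-1|\le\eta:=C(B+\theta+E)\qquad\text{in }[0,t_1]\times[-1,1].
\end{equation}

\emph{Step 4: Estimate in $J$.} Let $x\in J$ and $t\le t_1$. Then $\dist(x,\partial\Sigma)\ge2\Lambda$. By \eqref{HC} and the maximum principle on $\Sigma$,
$$v(t,x)\le\int_0^t\!\int_\Sigma G_{t-s}(x-y)\,e^{kv(s,y)}\bigl(h_+-h_-\chi_{(0,1.3\Lambda)}\bigr)(y)\,dy\,ds+Ce^{-\Lambda^2/t}.$$
By \eqref{Phi}, the last term is at most $E\,\Phi_t(x)$. We split the integral at $y=-1,0,1$ and use \eqref{ratio}, \eqref{HC} and \eqref{eta}. Since $0\le h_-\le1$, we have $\int_0^1yh_-\,dy\ge B_0^2/2$. Hence
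$$\frac{v(t,x)}{\Phi_t(x)}\le\frac{A_1}4+(1+\eta)A_0-(1-\eta)B_0-\frac\Lambda CB_0^2-\Lambda B_1+E.$$
By \eqref{AB},
$$A_0-B_0\le-A_1+B_1+C(\theta+E),\qquad \eta(A_0+B_0)\le C(B_0^2+B_1+\theta+E).$$
For large $\Lambda$, the terms in $B_0^2$ and $B_1$ are absorbed, and $CE\le A_1/4$ by \eqref{A1}. Thus $v\le\Phi_t(x)(C\theta-A_1/2)$. Since $C\Phi_t(x)\le1$, we obtain
$$Y=T-t+\theta-v\ge T-t+\tfrac12A_1\Phi_t(x)\qquad\text{in }(0,t_1]\times J.$$
At $t=t_1\ge1/4$, the last term is at least $e^{-\Lambda^2}$, by \eqref{Phi} and \eqref{A1}.

\emph{Step 5: Conclusion.} Let $w=U-(T-t)^c$. Then $w(t_1)\ge ce^{-\Lambda^2}$ in $J$. Using $h\le0$ in $J$ and \eqref{typeI}, we get
$$\HH w\ge c\bigl((T-t)^{-a}-U^{-p}\bigr)\ge-\frac aYw_-\ge-\frac{3w_-}{T-t}.$$
Lemma~\ref{Lfinal} gives $w(t,\ell)\ge0$ for $t_1\le t<T$.
\end{proof}

\subsection{Reflection and proof of Proposition~\ref{Pmain}}

In view of Lemma~\ref{Lfar} and \eqref{edge}, it remains to prove that $\TT\cap[x_*,\ell]=\emptyset$. In case (b), $x_*\in(0,\ell)$ denotes an arbitrary number.

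Let $w(t,x)=U(t,x)-U(t,-x)$ for $0<x<2\Lambda$, and let $\chi=\chi_{(\Lambda/10,2\Lambda)}$. The sign conditions on $h$ and \eqref{typeI} give
\begin{equation}\label{refl}
\HH w\ge c\eps\chi-\frac3{T-t}\bigl(w_-+\chi_{(0,g)}\bigr).
\end{equation}
Let $\sigma\in(0,\tau)$, to be chosen below, and let $q$ solve $\HH q=\frac3\sigma(q+\chi_{(0,g)})$ on $\R$ with $q(0)=0$. Then $0\le q\le C(\sigma)g$ for $t\le1$. Since $w_-\le(w+q)_-+q$, the function $\tilde w=w+q\ge-1$ satisfies
$$\HH\tilde w\ge c\eps\chi-\frac{3\tilde w_-}{T-t},\qquad \tilde w(t,0)\ge0,\qquad 0<t\le T-\sigma.$$
For $t\le t_1$, the comparison principle yields
$$\tilde w\ge c\eps\int_0^te^{s\Delta_{(0,2\Lambda)}}\chi\,ds-e^{kt}\erfc\frac{2\Lambda-x}{2\sqrt t}.$$
In $J$, the first term is at least $c\eps t/2$, and the second is at most $Ce^{-0.36\Lambda^2/t}\le Cte^{-0.36\Lambda^2}$. As $\eps=e^{-\Lambda^2/3}$, we get $\tilde w\ge c\eps t/4$ in $[0,t_1]\times J$. By Lemma~\ref{Lfinal}, $\tilde w\ge0$ at $x=0.775\Lambda$ for all $t\le T-\sigma$. Comparison on $\omega=(0,0.775\Lambda)$ now gives
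$$\tilde w\ge c\eps\int_0^te^{s\Delta_\omega}\chi\,ds.$$
Hence $\tilde w(T-\sigma)\ge2m$ on $[x_*/2,0.76\Lambda]$, where $m\in(0,1)$ depends only on $p,\mu,x_*$. Here we use $(p+1)\mu/2\le\Lambda^2\le(p+1)\mu$.

Let $r=\min(x_*/4,\Lambda/200)$, and choose $\sigma$ so small that $C_*e^{-r^2/36\sigma}\le m$. Then choose $d_*$ so small that $g\le\min(E,x_*/2)$ and $q\le m$. These conditions are automatic in case (b). We obtain $w(T-\sigma)\ge m$ on $[x_*/2,0.76\Lambda]$. By \eqref{refl}, Lemma~\ref{Lfinal} applies to $w$ around every point of $[x_*,\ell]$. It gives $U\ge w\ge m/2$ near this interval for $T-\sigma\le t<T$. Proposition~\ref{Pmain}, and hence Theorem~\ref{T2}, is proved. \qed

\section{Proof of Theorem~\ref{T3}}

Choose $N\in[\mu/2,\rho\mu)$ with $f<N$ in $D$. Since $T\le\Theta_{d_0}$,
\begin{equation}\label{condN}
\mu-N>(\mu+2d_0^{-2})\,e^{-1/4s},\qquad 0<s\le T.
\end{equation}
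Write $g(u)=(1-u)^{-p}$, and let $\bar u$ be the maximal bounded solution of
$$\HH\bar u=Ng(\bar u)\ \text{ for }x>0,\qquad \bar u(t,0)=u(t,x_0),\qquad \bar u(0,\cdot)=0.$$
We shall build a supersolution in $D$ by joining $\bar u$ to the mirror image of the right half of the bump.

\subsection{Comparison of fluxes}

\begin{lemma}\label{Lflux}
The function $\bar u$ exists on $[0,T)$, is nonincreasing in $x$, and satisfies
$$\bar u_x(t,0)<-|u_x(t,x_0)|,\qquad 0<t<T.$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume that $\bar u$ exists and is nonincreasing in $x$ on $[0,t_1]$, where $0<t_1<T$. We prove the inequality at $t_1$. For either sign, set
$$w(t,x)=u(t,x_0\pm x)-\bar u(t,x)+d_0^{-2}(x-1)_+^2,\qquad 0<x<1+d_0.$$
Then $w\ge0$ on the parabolic boundary and $w(t,0)=0$. Let
$$V=\mu\chi_{(0,1]}\,g'(\bar u),\qquad \gamma(t)=g(\bar u(t,1))\ge1,\qquad h=(\mu-N)\chi_{(0,1)}-(N+2d_0^{-2})\chi_{(1,\infty)}.$$
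The potential $V$ is nonincreasing in $x$. By the convexity of $g$ and the monotonicity of $\bar u$,
$$\HH w\ge Vw+(\mu\chi_{(0,1)}-N)g(\bar u)-2d_0^{-2}\chi_{(1,\infty)}\ge Vw+\gamma(t)h.$$
Consider
$$q(s,x)=(e^{s\Delta_{(0,\infty)}}h)(x)=\frac{e^{-x^2/4s}}{\sqrt{\pi s}}\int_0^\infty h(y)e^{-y^2/4s}\sinh\frac{xy}{2s}\,dy.$$
By \eqref{condN}, for $s\le T$,
$$\sqrt{\pi s}\,q_x(s,0)=\mu-N-(\mu+2d_0^{-2})e^{-1/4s}>0.$$
Since $N\ge\mu/2$, the odd extension of $h$ is at most $(N+2d_0^{-2})\,\mathrm{sign}(1-x)$. Hence $q\le0$ for $x\ge1$. Moreover, $\sinh(xy/2s)/\sinh(x/2s)$ decreases with $x$ if $y<1$ and increases with $x$ if $y>1$. So $q(s,\cdot)$ changes sign exactly once, from positive to negative, at a point $\xi(s)\in(0,1]$. Consequently
$$\bigl[V(t,x)-V(t,\xi(s))\bigr]\,q(s,x)\ge0.$$
It follows that
$$\underline w(t,x)=\int_0^t\gamma(s)\exp\Bigl(\int_s^tV(\sigma,\xi(\sigma-s))\,d\sigma\Bigr)q(t-s,x)\,ds$$
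satisfies $\HH\underline w\le V\underline w+\gamma(t)h$. It is nonpositive on the parabolic boundary and vanishes at $x=0$. Thus $w\ge\underline w$ and $w_x(t_1,0)\ge\underline w_x(t_1,0)>0$. Taking both signs gives the inequality at $t_1$.

\emph{Step 2.} As long as $\bar u_x(t,0)\le0$, the maximum principle gives $\bar u_x\le0$. Then $\bar u\le u(t,x_0)<1$, so $\bar u$ continues to exist. For small $t$ we have $u_t(t,x_0)>Ng(u(t,x_0))$, because $f(x_0)>N$. Hence $\bar u\le u(t,x_0)$ and $\bar u_x(t,0)\le0$ for small $t$. By Step~1, the inequality $\bar u_x(t,0)\le0$ is strict at the end of any time interval on which it holds. It therefore persists on $(0,T)$.
\end{proof}

\subsection{Conclusion}

Since the transition is monotone, there is $\lambda\in(x_0+1,x_0+1+d)$ such that $f\ge N$ in $[x_0,\lambda]$ and $f\le N$ in $[\lambda,R]$. Set $\lambda'=2\lambda-x_0$ and
$$W(t,x)=\begin{cases}u(t,2\lambda-x),&\lambda\le x\le\lambda',\\ \bar u(t,x-\lambda'),&x\ge\lambda'.\end{cases}$$
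The function $W$ is continuous and $W<1$. The jump of $W_x$ at $\lambda'$ is $\bar u_x(t,0)+u_x(t,x_0)$, which is negative by Lemma~\ref{Lflux}. So $\HH W\ge Ng(W)$ in the sense of distributions, and by comparison $W\ge u$ in $(\lambda,R)$.

Consequently $W-u$ is nonnegative and supercaloric. Its value $W(t,R)$ at $x=R$ has a positive lower bound for $t\ge T/4$, since $\HH W\ge N$. Hence $1-u\ge W-u$ has a positive lower bound on $[T/2,T)\times[\lambda'',R]$ for each $\lambda''>\lambda$. Thus $\TT\cap D=\emptyset$. \qed

\section{Optimality: proof of Theorem~\ref{T4}}

\subsection{A distant plateau}

Take $x_0=0$, $X>2$ and
$$f(x)=f_\sigma(x)+N\varphi(x-X-1).$$
Here $0<\sigma<\min(d,1/2)$, and $f_\sigma$ is Lipschitz, even and nonincreasing in $|x|$, with $\mu\chi_{(-1,1)}\le f_\sigma\le\mu\chi_{(-1-\sigma,1+\sigma)}$. The function $\varphi$ is Lipschitz, with $0\le\varphi\le2$, $\varphi=0$ on $(-\infty,-1]$ and $\varphi=1$ on $[0,\infty)$. Suppose that
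\begin{equation}\label{race}
(p+1)N\sup_\R\,(\Phi_{t_1}*\varphi)>1\qquad\text{for some } t_1<\Theta_\infty.
\end{equation}
We claim that $\TT\subset(X,R]$ if $\sigma$ is small, $X$ is large, and $R$ is large depending on $X$.

Indeed, \eqref{lin}, \eqref{ker} and \eqref{race} give $T\le t_1$ for large $R$. In $(-X,X)$, the function $u$ lies below the solution with profile $f_\sigma$ and boundary values $1$. As $\sigma\to0$ and $X\to\infty$, the latter converges uniformly on $[0,t_1]\times[-2,2]$ to the solution defining $\Theta_\infty$, by Duhamel's formula and Gronwall's lemma. So $\TT\cap[-2,2]=\emptyset$. On the rest of $[-R,X]$ we have $f=0$. These points are excluded by Theorem~\ref{T1}(i), and the endpoint $-R$ by Lemma~\ref{Lcrit} with $N=0$.

\begin{proof}[Proof of (i)]
Take $\varphi\le1$, $X\ge1+d$ and any $N\in(\rho_\infty\mu,\mu]$. Since $\sup(\Phi_t*\varphi)=t$, condition \eqref{race} holds. Then $\emptyset\ne\TT\subset D$ and $f\le N$ in $D$. Hence $\rho^*\le N/\mu$.
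\end{proof}

\begin{proof}[Proof of (ii)]
Let $\gamma$ be given by Lemma~\ref{Ljump} for the levels $\rho_\infty\mu/2$ and $0$, with $M=2\mu$ and $\overline T=\Theta_\infty$. Choose $\varphi=0$ on $(-\infty,-\gamma]$ and $\varphi\ge1$ on $[-\gamma/2,0]$, with $\varphi\not\equiv1$ on the latter interval. By \eqref{Phi}, for $x>0$,
$$(\Phi_t*\varphi)(x)-t\ge\Phi_t(x+\gamma/2)\Bigl[\int_{-\gamma/2}^0(\varphi-1)\,dy-\frac{2t}x\Bigr],$$
which is positive for large $x$. Taking $t=\Theta_\infty$ and using continuity, we see that \eqref{race} holds for some $N\in(\rho_\infty\mu/2,\rho_\infty\mu)$.

For large $d$, take $X=d$, so that $f=N$ in $D=[X+1,R]$. There is no touchdown in $(X,X+1-\gamma]$, where $f=0$. There is none in $[X+1-\gamma,X+1]$ either, by the mirror image of Lemma~\ref{Ljump}. Hence $\TT\subset D$ and $\rho^*\le\rho':=N/\mu$.
\end{proof}

\subsection{The factor one half}

\begin{proof}[Proof of (iii)]
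Fix $k>1/2$ and let $\eps>0$ be small. Choose an even Lipschitz profile $f\ge0$, supported in $[-2\eps,2\eps]$, such that
$$f=k\ \text{ on }[0,\eps/2],\qquad f\ge k\ \text{ on }[0,\eps],\qquad \int_0^\eps f\ge\frac12,\qquad \int_\R f=\sqrt\pi.$$
Let $u^0=\int_0^te^{s\Delta_\Omega}f\,ds$, and let $T_0$ be the time at which $\max u^0=1$. We have $u^0_t\le1/(2\sqrt t)$, so $T_0\ge1$. Moreover $T_0\to1$ as $\eps\to0$ and $R\to\infty$.

At time $T_0$ we have $u^0_x=\int_0^x(u^0_t-f)\,dy<0$ for $0<x\le2\eps$. On $[2\eps,R]$, the function $u^0(T_0)$ is convex, nonnegative and zero at $R$. So $x=0$ is its only maximum point.

Now fix $\eps$ and $R$, and let $p\to0$ in \eqref{P}. We have $u\ge u^0$ and $T\le T_0$. By Proposition~\ref{PI}, $U^{-p}\le(C/(T-t))^a$ on the support of $f$, with $C\ge T_0$ independent of $p\le1$. Hence
$$0\le u-u^0\le\|f\|_\infty\int_0^{T_0}\bigl[(C/s)^a-1\bigr]\,ds\longrightarrow0.$$
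Thus $u^0(T_0,x)\to1$ uniformly for $x\in\TT$, and so $\TT\subset(-\eps/2,\eps/2)$ for small $p$. At these points $(p+1)Tf(x)\le(p+1)kT_0$. This can be made arbitrarily close to $1/2$, while $\kappa(\delta^2(x)/T)$ is arbitrarily close to $1$.
\end{proof}

\section{Numerical values}\label{Snum}

The ratios in Theorems~\ref{T1} and \ref{T3} decrease with $\Theta_{d_0}$, so only an upper bound for this time is needed. By \eqref{lin} and the method of images, $\Theta_{d_0}\le\bar t$ as soon as
$$(p+1)\mu\int_0^{\bar t}\Bigl(\erf\frac1{2\sqrt s}-\erfc\frac{1+2d_0}{2\sqrt s}\Bigr)ds\ge1.$$
The integral is evaluated by means of
$$\int_0^t\erfc\frac{y}{2\sqrt s}\,ds=t\Bigl[(1+2\xi^2)\erfc\xi-\frac{2\xi}{\sqrt\pi}e^{-\xi^2}\Bigr],\qquad \xi=\frac y{2\sqrt t}.$$
The values of $\bar t$ in Table~\ref{tab} satisfy this condition. The last two columns are obtained by substituting $\bar t$ for $\Theta_{d_0}$, using $\kappa(s)\ge(1-2e^{-s/9})^4$, and rounding down.

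\end{document}
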